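\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\p{\partial}
\def\grad{\boldsymbol{\nabla}}
\def\div{\grad\cdot}
\def\O{\Omega}
\def\G{\Gamma}
\def\a{\alpha}
\def\d{\,{\rm d}}
\def\g{{\bf g}}
\def\0{{\bf 0}}
\def\n{{\boldsymbol n}}
\def\bx{{\boldsymbol x}}
\def\bu{{\boldsymbol u}}
\def\bv{{\boldsymbol v}}
\def\bw{{\boldsymbol w}}
\def\bp{{\boldsymbol p}}
\def\br{{\boldsymbol r}}
\def\bs{{\boldsymbol s}}
\def\bff{{\boldsymbol f}}
\def\bF{{\boldsymbol F}}
\def\bJ{{\boldsymbol J}}
\def\bR{{\boldsymbol R}}
\def\bY{{\boldsymbol Y}}
\def\bphi{{\boldsymbol\phi}}
\def\beps{{\boldsymbol\varepsilon}}
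\def\bsig{{\boldsymbol\sigma}}
\def\bbI{{\mathbb I}}
\def\bbK{{\mathbb K}}
\def\Dd{\mathcal{D}}
\def\Ee{\mathcal{E}}
\def\Kk{\mathcal{K}}
\def\Ss{\mathcal{S}}
\def\Tt{\mathcal{T}}

\begin{document}

\title{A short proof of global existence for two-phase poromechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flow of two immiscible fluids through an elastic porous matrix is described by a degenerate parabolic system coupled with linear elasticity. Both and Canc\`es proved that such a model, with capillarity, gravity and bound constraints on the porosity, has global weak solutions when the coupling is weak. We give a short, self-contained proof of their theorem. The constitutive relations are solved in closed form, so that neither the constraint nor the capillary law has to be smoothed. One inequality then gives both the solvability and the stability of a finite-dimensional scheme, and one passage to the limit produces a solution. This construction works for any coupling strength. Weak coupling is used only afterwards, in a milder form, to obtain the remaining $H^1$ regularity by a contraction argument.
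\end{abstract}

\maketitle

\section{Two-phase poromechanics: context, model and main result}\label{sec:intro}

\subsection{Introduction}
A fluid moving through a porous solid pushes on the pore walls, and the resulting deformation changes the room left for the fluid. The standard description of this feedback is due to Biot~\cite{Biot41}. When the pores hold two immiscible fluids, as in underground gas storage, capillary forces come into play and each fluid loses its mobility where it disappears. The equations then become nonlinear and degenerate~\cite{Coussy04}.

The linear theory for one fluid is well understood, see for instance~\cite{Showalter00}. Existence is also known for partially saturated media~\cite{SS01,BPY21}, and for two-phase flows in which the porosity is a given function of the global pressure~\cite{DEH07}. For two fluids coupled with elasticity, numerical schemes are shown to converge in~\cite{BBDM21}, provided the discrete porosities stay away from zero. Both and Canc\`es~\cite{BC23} added to the model a multiplier that confines the porosity to a fixed interval. They proved that global weak solutions exist, with degenerate mobilities, under an elliptic regularity hypothesis and a smallness condition on the coupling. We know of no other proof of their theorem.

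The argument of~\cite{BC23} has several layers. The constraint, the capillary energy and the mobilities are regularized, and time is discretized. A problem with frozen coefficients is solved by a Galerkin method built on Neumann eigenfunctions and on the displacements they generate. After the Galerkin limit, Schauder's theorem restores the nonlinear coefficients. A second limit removes the regularization. A third one, based on an Aubin--Simon lemma and on estimates of translates, removes the time step. Separate $H^1$ bounds on the pore pressure $\pi$ and on the multiplier $\chi$ are carried through all these stages, and this is where weak coupling enters.

Our proof has one approximation and one limit. It rests on three observations.
\begin{enumerate}[(i)]
\item The saturations, the porosity, $\pi$ and $\chi$ are explicit continuous functions of the phase pressures and of the divergence of the displacement, without any regularization. Brouwer's theorem therefore applies directly to a nonlinear scheme posed in arbitrary Galerkin spaces.
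\item Compactness requires an $H^1$ bound only on the sum $\pi+\chi$ and on a Kirchhoff transform of the saturation. The dissipation provides both.
\item The $H^1$ regularity of $\pi$ and $\chi$ is a property of a stationary problem. It can be proved at each fixed time, once a solution is at hand.
\end{enumerate}
As a by-product we obtain solutions, in a slightly larger class, for every coupling strength. The tightly coupled case was left open in~\cite{BC23}.

The model, its energy structure and the identities~\eqref{eq:chain} below come from~\cite{BC23}, where a regularized parametrization of the fluid contents by the phase pressures and $\pi$ also appears. Our general tools are classical. Combining backward differences, a Galerkin method and monotonicity goes back to Alt and Luckhaus~\cite{AL83}. Enforcing bounds through the choice of dual unknowns is the principle of the boundedness-by-entropy method~\cite{Jungel15}. For rigid media, discrete two-phase problems are solved by Brouwer's theorem in~\cite{Arbogast92,CKLSZ26}. Deducing strong convergence from the limit of a product is in the spirit of~\cite{ACM17}. Finally, the iteration in Section~\ref{sec:reg} is a stationary, constrained version of the undrained split~\cite{KTJ11}, which Mikeli\'c and Wheeler~\cite{MW13} showed to be a contraction for the linear Biot system.

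\subsection{The equations of the model}
The medium occupies a domain $\O\subset\R^d$. The non-wetting and wetting fluids have volume contents $\bphi=(\phi_n,\phi_w)$. The porosity is $\phi=\phi_n+\phi_w$, and the saturations are $s_\a=\phi_\a/\phi$. The index $\a$ always ranges over $\{n,w\}$. With $\bu$ the displacement of the matrix, each fluid satisfies
\begin{equation}\label{eq:cons}
\p_t\phi_\a+\div\bF_\a=0,\qquad
\bF_\a=-\frac{s_\a}{\mu_\a}\bbK(\phi)\grad\big(p_\a-\rho_\a\g\cdot(\bx+\bu)\big).
\end{equation}
Here $\mu_\a$ is the viscosity, $\rho_\a$ the density, $\bbK$ the permeability and $\g$ the gravity. The phase pressures $\bp=(p_n,p_w)$ are given in terms of a convex capillary energy $\gamma$ by
\begin{equation}\label{eq:press}
p_n=P+\gamma(s_n)+s_w\gamma'(s_n),\qquad p_w=P+\gamma(s_n)-s_n\gamma'(s_n),\qquad P=\pi+\chi.
\end{equation}
The matrix is in equilibrium:
\begin{equation}\label{eq:mecha}
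-\div(\bsig-b\pi\bbI)=\bff(\bphi),\qquad \bsig=2\mu\,\beps(\bu)+\lambda(\div\bu)\bbI,
\end{equation}
where $\beps(\bu)$ is the symmetric part of $\grad\bu$ and
\begin{equation}\label{eq:force}
\bff(\bphi)=\big(\rho_n\phi_n+\rho_w\phi_w+(1-\phi_r)\rho_{s,r}\big)\g+\bff_{\rm ext}.
\end{equation}
The pore pressure $\pi$, the grain compression $\theta$ and the multiplier $\chi$ obey
\begin{equation}\label{eq:alg}
\pi=M\theta,\qquad \theta=\phi-\phi_r-b\,\div\bu,\qquad \chi\in\overline\chi(\phi).
\end{equation}
The graph $\overline\chi$ is the subdifferential of the indicator function of $I=[\phi_\flat,\phi^\sharp]$, that is,
\begin{equation}\label{eq:graph}
\chi\in\overline\chi(\phi)\quad\Longleftrightarrow\quad \phi\in I\ \text{ and }\ \chi\,(\phi-y)\ge0\ \text{ for all }y\in I.
\end{equation}
Finally $\bphi=\bphi^0$ at $t=0$, and on the two parts $\G^D$, $\G^N$ of the boundary, with outer normal $\n$,
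\begin{equation}\label{eq:BC}
\bu=\0,\quad \bp=\bp^D\quad\text{on }\G^D,\qquad\qquad (\bsig-b\pi\bbI)\n=\0,\quad \bF_\a\cdot\n=0\quad\text{on }\G^N.
\end{equation}

\subsection{The energy and the dual variables}
The admissible fluid contents form the compact convex set $\Kk=\{\bphi\in\R_+^2:\phi_n+\phi_w\in I\}$. For $\bphi$ with values in $\Kk$, and with $\theta$ given by~\eqref{eq:alg}, we use the energy
\begin{equation}\label{eq:E}
\Ee(\bphi,\bu)=\frac12a(\bu,\bu)+\int_\O\Big\{\phi\,\gamma(s_n)+\frac M2\theta^2-\bff(\bphi)\cdot\bu-\bp^D\cdot\bphi\Big\},
\end{equation}
where
\[
a(\bu,\bv)=\int_\O\big\{2\mu\,\beps(\bu):\beps(\bv)+\lambda(\div\bu)(\div\bv)\big\}.
\]
Formally, testing~\eqref{eq:cons} with $q_\a=p_\a-p_\a^D-\rho_\a\g\cdot\bu$ and~\eqref{eq:mecha} with $\p_t\bu$ gives $\frac{\rm d}{{\rm d}t}\Ee=\sum_\a\int_\O\bF_\a\cdot\grad q_\a$. This suggests taking $q_n$, $q_w$ and $\bu$ as unknowns. All other quantities can be recovered from them, as follows.

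Let $\Ss:\R\to[0,1]$ be the inverse of $\gamma'$, extended by $0$ below $\gamma'(0)$ and, if $\gamma'(1^-)$ is finite, by $1$ above $\gamma'(1^-)$. Under Assumption~(H\ref{H.gamma}) below, $\Ss$ is continuous and the maximum in
\begin{equation}\label{eq:Pi}
\Pi(\bp)=\max_{0\le z\le1}\big\{zp_n+(1-z)p_w-\gamma(z)\big\}
\end{equation}
is attained at $z=\Ss(p_n-p_w)$. Solving~\eqref{eq:press} gives $s_n=\Ss(p_n-p_w)$ and $P=\Pi(\bp)$.

Next, let $\Tt(y)=\min(\phi^\sharp,\max(\phi_\flat,y))$ be the projection onto $I$. By~\eqref{eq:graph}, $\chi\in\overline\chi(\phi)$ holds if and only if $\phi=\Tt(\phi+\chi/M)$. Hence, if $P=\pi+\chi$ and the first two relations in~\eqref{eq:alg} hold, then
\begin{equation}\label{eq:proj}
\chi\in\overline\chi(\phi)\quad\Longleftrightarrow\quad \phi=\Tt\Big(\phi_r+b\,\div\bu+\frac PM\Big).
\end{equation}
We use this equivalence both to construct solutions and to prove their regularity.

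\subsection{Weak solutions and main result}
We write $Q_T=(0,T)\times\O$ and $V=\{v\in H^1(\O):v=0\text{ on }\G^D\}$, and $\|\cdot\|$ denotes the $L^2(\O)$ norm. The Kirchhoff transforms are
\[
\xi(s)=\int_0^s\sqrt{z(1-z)}\,\gamma''(z)\d z,\qquad \psi(s)=\int_0^sz(1-z)\gamma''(z)\d z .
\]
Under~(H\ref{H.gamma}) they are continuous and strictly increasing on $[0,1]$, and $\psi\circ\xi^{-1}$ is Lipschitz continuous. With $\psi_n=\psi$ and $\psi_w=-\psi$, the fluxes are understood as
\begin{equation}\label{eq:flux}
\bF_\a=-\frac1{\mu_\a}\bbK(\phi)\Big(\grad\psi_\a(s_n)+s_\a\grad\big(P-\rho_\a\g\cdot(\bx+\bu)\big)\Big),\qquad P=\pi+\chi.
\end{equation}
We also set $s_n^D=\Ss(p_n^D-p_w^D)$ and $P^D=\Pi(\bp^D)$.

\begin{Def}\label{def:weak}
We call $(\bphi,\bu,\theta,\chi,\pi)$ a \emph{finite energy solution} if the following holds for all $T>0$.
\begin{itemize}
\item $\bphi\in L^\infty(\R_+\times\O;\Kk)$, $\bu\in L^\infty(0,T;V^d)$ and $\theta,\pi,\chi\in L^2(Q_T)$ satisfy~\eqref{eq:alg} almost everywhere.
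\item $\xi(s_n)-\xi(s_n^D)$ and $\pi+\chi-P^D$ belong to $L^2(0,T;V)$.
\item For all $\bv\in L^2(0,T;V^d)$,
\begin{equation}\label{eq:weak.u}
\int_0^Ta(\bu,\bv)=\iint_{Q_T}\big\{b\pi\,\div\bv+\bff(\bphi)\cdot\bv\big\}.
\end{equation}
\item For both phases and all $v\in C^1(\R_+;V)$ vanishing for $t\ge T$, the fluxes~\eqref{eq:flux} satisfy
\begin{equation}\label{eq:weak.phi}
\iint_{Q_T}\big\{\phi_\a\p_tv+\bF_\a\cdot\grad v\big\}+\int_\O\phi_\a^0\,v(0)=0.
\end{equation}
\end{itemize}
We call it a \emph{global in time weak solution} if, in addition,
\begin{equation}\label{eq:reg}
\div\bu,\ \theta,\ \pi,\ \chi\in L^2(0,T;H^1(\O))\qquad\text{for all }T>0.
\end{equation}
\end{Def}

The second notion is that of~\cite[Definition~1.2]{BC23}, to which we have added the Dirichlet condition on $\pi+\chi$. In that definition the flux terms are printed with the opposite sign, and with $\mu_n$ for both phases. These are misprints, since~\eqref{eq:cons} dictates the form~\eqref{eq:weak.phi}.

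Our assumptions are the following.
\begin{enumerate}[{(H}1)]
\item\label{H.const} The quantities $\mu_\a,\rho_\a,\lambda,\mu,M>0$, $b\in(0,1]$, $\g\in\R^d$ and $0<\phi_\flat<\phi^\sharp<1$ are constants. Moreover $\phi_r\in L^\infty(\O;I)$, $\rho_{s,r}\in L^\infty(\O)$ and $\bff_{\rm ext}\in L^2(\O)^d$.
\item\label{H.gamma} The capillary energy $\gamma:[0,1]\to\R_+$ is continuous, increasing, strictly convex, and $C^1$ on $[0,1)$. The weak derivative $\gamma''$ of $\gamma'$ satisfies $\int_0^1\sqrt{1-z}\,\gamma''(z)\d z<\infty$.
\item\label{H.K} The matrix $\bbK(y)$ is symmetric and continuous in $y\in I$, and its eigenvalues lie in $[K_\flat,K^\sharp]\subset(0,\infty)$.
\item\label{H.init} $\bphi^0\in L^\infty(\O;\Kk)$.
\item\label{H.D} $\bp^D\in H^1(\O)^2$ is independent of time.
\item\label{H.Omega} $\O$ is a bounded connected Lipschitz domain, $\p\O$ is the disjoint union of $\G^D$ and $\G^N$, and $\G^D$ has positive surface measure. Thus Poincar\'e's inequality holds on $V$ and Korn's inequality on $V^d$.
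\item\label{H.reg} $\phi_r\in H^1(\O)$, and there is a constant $C_1$ with the following property. For all $\tilde\lambda>0$, $\bw_1\in L^2(\O)^d$ and $w_2\in H^1(\O)$, the solution $\tilde\bu\in V^d$ of
\[
\int_\O\big\{\beps(\tilde\bu):\beps(\bv)+\tilde\lambda(\div\tilde\bu)(\div\bv)\big\}=\int_\O\big\{\bw_1\cdot\bv+w_2\,\div\bv\big\},\qquad\forall\bv\in V^d,
\]
satisfies $\div\tilde\bu\in H^1(\O)$ and
\begin{equation}\label{eq:elliptic}
\tilde\lambda\,\|\grad(\div\tilde\bu)\|\le C_1\big(\|\bw_1\|+\|w_2\|_{H^1(\O)}\big).
\end{equation}
Furthermore,
\begin{equation}\label{eq:coupling}
\lambda>(C_1-1)Mb^2.
\end{equation}
\end{enumerate}

All of these follow from the assumptions listed in~\cite[Section~1.4]{BC23}. In particular, \eqref{eq:elliptic} is the sum of the two estimates postulated there in~(H6), whose constant depends on the domain only. Condition~\eqref{eq:coupling} is implied by the weak coupling condition $\lambda>C_1Mb^2$ of that paper. The initial displacement considered there is determined by $\bphi^0$ and does not appear in the notion of solution. The next statement therefore contains~\cite[Theorem~1.3]{BC23}.

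\begin{thm}\label{thm:main}
Assume {\rm(H\ref{H.const})--(H\ref{H.Omega})}.
\begin{enumerate}[(a)]
\item There exists a finite energy solution.
\item If {\rm(H\ref{H.reg})} also holds, every finite energy solution is a global in time weak solution.
\end{enumerate}
\end{thm}

Section~\ref{sec:scheme} constructs approximate solutions, and Section~\ref{sec:limit} passes to the limit and proves~(a). Section~\ref{sec:reg}, which is independent of both, proves~(b). Besides basic facts on Sobolev spaces, we use the following form of Brouwer's theorem~\cite[Section~9.1]{Evans10}: \emph{a continuous map $\bR$ from a Euclidean space to its dual has a zero if $\langle\bR(\bY),\bY-\bY^\star\rangle\ge0$ for all $\bY$ on some sphere centered at $\bY^\star$.} The letters $c$ and $C$ denote positive constants that depend only on the data.

\section{The discrete system}\label{sec:scheme}

\subsection{Solving the constitutive relations}
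To any $\bp\in\bp^D+V^2$ and $\bu\in V^d$ we associate the functions
\begin{equation}\label{eq:param}
\begin{gathered}
s_n=\Ss(p_n-p_w),\qquad s_w=1-s_n,\qquad P=\Pi(\bp),\qquad \phi=\Tt\Big(\phi_r+b\,\div\bu+\frac PM\Big),\\
\phi_\a=\phi s_\a,\qquad \theta=\phi-\phi_r-b\,\div\bu,\qquad \pi=M\theta,\qquad \chi=P-\pi.
\end{gathered}
\end{equation}
Then $\bphi$ takes its values in $\Kk$, and~\eqref{eq:alg} holds by~\eqref{eq:proj}.

\begin{lem}\label{lem:chain}
We have $P-P^D\in V$, $\xi(s_n)-\xi(s_n^D)\in V$, and $\psi(s_n)\in H^1(\O)$ with $|\grad\psi(s_n)|\le|\grad\xi(s_n)|$. Moreover,
\begin{equation}\label{eq:chain}
s_\a\grad p_\a=s_\a\grad P+\grad\psi_\a(s_n),\qquad \sum_\a s_\a|\grad p_\a|^2=|\grad P|^2+|\grad\xi(s_n)|^2.
\end{equation}
\end{lem}

\begin{proof}
For $\bp\in\R^2$ let $\bs(\bp)=(\Ss(p_n-p_w),1-\Ss(p_n-p_w))$. By~\eqref{eq:Pi},
\[
\bs(\bp)\cdot(\bp'-\bp)\le\Pi(\bp')-\Pi(\bp)\le\bs(\bp')\cdot(\bp'-\bp),\qquad \bp,\bp'\in\R^2.
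\]
As $\bs$ is continuous, $\Pi$ is $C^1$ with bounded gradient $\bs$. The substitution $y=\gamma'(z)$ gives
\[
\xi(\Ss(r))=\int_{-\infty}^r\sqrt{\Ss(y)(1-\Ss(y))}\d y,\qquad \psi(\Ss(r))=\int_{-\infty}^r\Ss(y)(1-\Ss(y))\d y,\qquad r\in\R,
\]
so $\xi\circ\Ss$ and $\psi\circ\Ss$ are also $C^1$ with bounded derivatives. Composition with such functions preserves $H^1(\O)$ and commutes with the trace, which gives the three memberships. With $p_c=p_n-p_w$, the chain rule yields
\[
\grad P=s_n\grad p_n+s_w\grad p_w,\qquad \grad\xi(s_n)=\sqrt{s_ns_w}\,\grad p_c,\qquad \grad\psi(s_n)=s_ns_w\grad p_c.
\]
Hence $\grad p_n=\grad P+s_w\grad p_c$ and $\grad p_w=\grad P-s_n\grad p_c$, and the remaining claims follow.
\end{proof}

\begin{lem}\label{lem:convex}
Let $\bphi^\star\in L^\infty(\O;\Kk)$ have porosity $\phi^\star$ and saturations $s_\a^\star$. Let $\bu^\star\in V^d$ and $\theta^\star=\phi^\star-\phi_r-b\,\div\bu^\star$. Then, almost everywhere in $\O$,
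\[
\bp\cdot(\bphi-\bphi^\star)-b\pi\,\div(\bu-\bu^\star)\ge\phi\,\gamma(s_n)-\phi^\star\gamma(s_n^\star)+\frac M2\big(\theta^2-(\theta^\star)^2\big).
\]
\end{lem}

\begin{proof}
By~\eqref{eq:Pi}, $\bp\cdot\bphi=\phi\,(P+\gamma(s_n))$ and $\bp\cdot\bphi^\star\le\phi^\star(P+\gamma(s_n^\star))$. Subtract these relations and note that, by~\eqref{eq:graph},
\[
P(\phi-\phi^\star)\ge\pi(\phi-\phi^\star)=M\theta(\theta-\theta^\star)+b\pi\,\div(\bu-\bu^\star).
\]
We conclude with $2\theta(\theta-\theta^\star)\ge\theta^2-(\theta^\star)^2$.
\end{proof}

\subsection{One step of the scheme}
Let $V_1\subset V_2\subset\cdots$ be any finite-dimensional subspaces of $V$ with dense union. Fix $k\ge1$ and set $h=1/k$. Given $\bphi^\star\in L^\infty(\O;\Kk)$ and $\bu^\star\in V_k^d$, the unknown is $\bY=(q_n,q_w,\bu)\in V_k^{2+d}$. It determines the pressures
\begin{equation}\label{eq:q}
p_\a=p_\a^D+q_\a+\rho_\a\g\cdot\bu,
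\end{equation}
and hence all the functions in~\eqref{eq:param}. With $z_\a=p_\a^D-\rho_\a\g\cdot\bx$, the discrete fluxes are
\begin{equation}\label{eq:J}
\bJ_\a=-\frac{s_\a}{\mu_\a}\bbK(\phi)\grad(q_\a+z_\a)-h\grad q_\a=\bF_\a-h\grad q_\a,
\end{equation}
where $\bF_\a$ is given by~\eqref{eq:flux} and the second equality follows from~\eqref{eq:chain}. The scheme reads
\begin{subequations}\label{eq:scheme}
\begin{alignat}{2}
\int_\O(\phi_\a-\phi_\a^\star)v_\a-h\int_\O\bJ_\a\cdot\grad v_\a&=0,&\qquad&\forall v_\a\in V_k,\quad\a\in\{n,w\},\label{eq:scheme.phi}\\
a(\bu,\bv)-\int_\O\big\{b\pi\,\div\bv+\bff(\bphi^\star)\cdot\bv\big\}&=0,&&\forall\bv\in V_k^d.\label{eq:scheme.u}
\end{alignat}
\end{subequations}
The body force is evaluated at the previous state so that the gravity terms telescope.

\begin{prop}\label{prop:step}
System~\eqref{eq:scheme} has a solution, and it satisfies
\begin{equation}\label{eq:step}
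\Ee(\bphi,\bu)+ch\,\Dd\le\Ee(\bphi^\star,\bu^\star)+Ch,\qquad\text{where}\quad \Dd=\sum_\a\int_\O(s_\a+h)|\grad q_\a|^2.
\end{equation}
The constants do not depend on $k$, $\bphi^\star$ or $\bu^\star$.
\end{prop}

\begin{proof}
For arbitrary $\bY\in V_k^{2+d}$, let $\langle\bR(\bY),(v_n,v_w,\bv)\rangle$ be the sum of the three left-hand sides in~\eqref{eq:scheme}. At almost every point of $\O$, the quantities $s_\a$, $\phi$ and $\bbK(\phi)$ are uniformly bounded continuous functions of the coordinates of $\bY$. So $\bR$ is continuous, by dominated convergence.

Set $\bY^\star=(0,0,\bu^\star)$. By~\eqref{eq:q} and~\eqref{eq:force},
\[
\sum_\a(\phi_\a-\phi_\a^\star)q_\a-\bff(\bphi^\star)\cdot(\bu-\bu^\star)=(\bp-\bp^D)\cdot(\bphi-\bphi^\star)-\bff(\bphi)\cdot\bu+\bff(\bphi^\star)\cdot\bu^\star.
\]
Young's inequality gives $2a(\bu,\bu-\bu^\star)\ge a(\bu,\bu)-a(\bu^\star,\bu^\star)$ and
\[
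-\bJ_\a\cdot\grad q_\a\ge\Big(\frac{K_\flat}{2\mu_\a}s_\a+h\Big)|\grad q_\a|^2-\frac{K^\sharp}{2\mu_\a}|\grad z_\a|^2.
\]
Combining these three relations with Lemma~\ref{lem:convex}, we obtain
\begin{equation}\label{eq:key}
\langle\bR(\bY),\bY-\bY^\star\rangle\ge\Ee(\bphi,\bu)-\Ee(\bphi^\star,\bu^\star)+ch\,\Dd-Ch\qquad\text{for all }\bY\in V_k^{2+d}.
\end{equation}
Since $\Kk$ is bounded and $\gamma\ge0$, the inequalities of Korn, Poincar\'e and Young give
\begin{equation}\label{eq:coercive}
\Ee(\bphi,\bu)\ge c\|\grad\bu\|^2-C.
\end{equation}
Also $\Dd\ge h\sum_\a\|\grad q_\a\|^2$. The right-hand side of~\eqref{eq:key} therefore tends to $+\infty$ as $|\bY|\to\infty$, and Brouwer's theorem provides a zero of $\bR$. At a zero, \eqref{eq:key} is~\eqref{eq:step}.
\end{proof}

\subsection{Uniform estimates}
We start from $(\bphi^0,\0)$, which has finite energy and need not be in mechanical equilibrium, and apply Proposition~\ref{prop:step} repeatedly. From now on a subscript $k$, as in $\bphi_k$, $\bu_k$, $P_k$ or $\bJ_{\a,k}$, denotes the function of time that equals the outcome of step $j\geq1$ on $((j-1)h,jh]$. We set $\bphi_k(t)=\bphi^0$ for $t\le0$ and $\bff_k(t)=\bff(\bphi_k(t-h))$.

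\begin{coro}\label{coro:bounds}
For each $T>0$, the following sequences are bounded:
\begin{itemize}
\item $\bu_k$ in $L^\infty(0,T;V^d)$;
\item $\sqrt h\,\grad q_{\a,k}$ and $\bJ_{\a,k}$ in $L^2(Q_T)^d$;
\item $P_k-P^D$ and $\xi(s_{n,k})-\xi(s_n^D)$ in $L^2(0,T;V)$, and $\psi(s_{n,k})$ in $L^2(0,T;H^1(\O))$.
\end{itemize}
\end{coro}

\begin{proof}
Summing~\eqref{eq:step} over the time steps and using~\eqref{eq:coercive}, we get
\[
\sup_{0<t\le T}\|\grad\bu_k(t)\|^2+\sum_\a\iint_{Q_T}(s_{\a,k}+h)|\grad q_{\a,k}|^2\le C(1+T).
\]
This gives the first two items. By~\eqref{eq:q} it also bounds $\sum_\a\iint_{Q_T}s_{\a,k}|\grad p_{\a,k}|^2$, so the third item follows from Lemma~\ref{lem:chain}.
\end{proof}

\section{Passing to the limit in the scheme}\label{sec:limit}

In this section, symbols without the subscript $k$ denote limits as $k\to\infty$. By Corollary~\ref{coro:bounds} and a diagonal extraction, we may assume that for every $T>0$
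\begin{equation}\label{eq:weaklim}
\bu_k\overset{\star}{\rightharpoonup}\bu\ \text{ in }L^\infty(0,T;V^d),\qquad
P_k-P^D\rightharpoonup P-P^D\ \text{ in }L^2(0,T;V),\qquad
\bJ_{\a,k}\rightharpoonup\bJ_\a\ \text{ in }L^2(Q_T)^d.
\end{equation}

\subsection{The linear relations}

\begin{lem}\label{lem:weak}
There is $\bphi\in L^\infty(\R_+\times\O;\Kk)$ such that
\begin{equation}\label{eq:integrated}
\int_\O(\phi_\a(t)-\phi_\a^0)\,v=\iint_{Q_t}\bJ_\a\cdot\grad v\qquad\text{for all }t>0,\ v\in V.
\end{equation}
For every $T>0$, we have $\bphi_k\rightharpoonup\bphi$ and $\bff_k\rightharpoonup\bff(\bphi)$ in $L^2(Q_T)$. Moreover, if $(\zeta_k)$ is bounded in $L^2(0,T;H^1(\O))$, then
\begin{equation}\label{eq:product}
\iint_{Q_T}(\bphi_k-\bphi)\,\zeta_k\to\0\qquad\text{and}\qquad\iint_{Q_T}(\bff_k-\bff(\bphi))\,\zeta_k\to\0.
\end{equation}
\end{lem}

\begin{proof}
Fix $t>0$. Let $t_k$ be $t$ or $t-h$, and let $\tau_k=h\lceil t_k/h\rceil$, so that $\tau_k\to t$. For $v\in V_m$ and $k\ge m$, summing~\eqref{eq:scheme.phi} over the time steps gives
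\[
\int_\O(\phi_{\a,k}(t_k)-\phi_\a^0)\,v=\iint_{Q_{\tau_k}}\bJ_{\a,k}\cdot\grad v\;\longrightarrow\;\iint_{Q_t}\bJ_\a\cdot\grad v.
\]
The functions $\bphi_k(t_k)$ are uniformly bounded, and $\bigcup_mV_m$ is dense in $V$, hence in $L^2(\O)$. Therefore $\bphi_k(t)$ and $\bphi_k(t-h)$ converge weakly in $L^2(\O)^2$, without further extraction, to a common limit $\bphi(t)$ that satisfies~\eqref{eq:integrated}. This limit takes its values in the closed convex set $\Kk$. By~\eqref{eq:integrated} it is weakly continuous in $t$, hence measurable.

By Rellich's theorem, $L^2(\O)$ embeds compactly into $H^1(\O)'$. So both convergences are strong in $H^1(\O)'$ for each $t$. By dominated convergence in time, the components of $\bphi_k$ and of $\bphi_k(\cdot-h)$ converge to those of $\bphi$ weakly in $L^2(Q_T)$ and strongly in $L^2(0,T;H^1(\O)')$. As $\bff$ is affine, the remaining claims follow.
\end{proof}

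We now define
\[
\phi=\phi_n+\phi_w,\qquad s_\a=\phi_\a/\phi,\qquad\theta=\phi-\phi_r-b\,\div\bu,\qquad\pi=M\theta,\qquad\chi=P-\pi.
\]
By linearity, $\theta_k$, $\pi_k$ and $\chi_k$ converge weakly in $L^2(Q_T)$ to $\theta$, $\pi$ and $\chi$. From~\eqref{eq:scheme.u} we have
\begin{equation}\label{eq:mecha.k}
\int_0^Ta(\bu_k,\bv)=\iint_{Q_T}\big\{b\pi_k\,\div\bv+\bff_k\cdot\bv\big\},\qquad\forall\bv\in L^2(0,T;V_k^d).
\end{equation}
Letting $k\to\infty$ for fixed $\bv\in L^2(0,T;V_m^d)$, and then using density, we obtain~\eqref{eq:weak.u}.

\subsection{Strong convergence of the porosity and of the saturations}

\begin{lem}\label{lem:strong}
Along a subsequence, $\phi_k\to\phi$ and $s_{\a,k}\to s_\a$ almost everywhere in $\R_+\times\O$.
\end{lem}

\begin{proof}
By a diagonal argument, it suffices to work in $Q_T$ for a fixed $T$.

We begin with the porosity. Let $\br_k(t)$ be the orthogonal projection of $\bu(t)$ onto $V_k^d$ in $V^d$, so that $\br_k\to\bu$ in $L^2(0,T;V^d)$. Take $\bv=\bu_k-\br_k$ in~\eqref{eq:mecha.k}. This test function tends weakly to zero in $L^2(0,T;V^d)$. Writing $\bff_k=(\bff_k-\bff(\bphi))+\bff(\bphi)$ and using~\eqref{eq:product}, we see that the force term tends to zero. Thus
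\[
\int_0^Ta(\bu_k,\bu_k-\bu)=\iint_{Q_T}b\pi_k\,\div(\bu_k-\bu)+o(1).
\]
Add the integral of $M\theta_k(\theta_k-\theta)=\pi_k(\theta_k-\theta)$ to both sides. Since $\chi_k(\phi_k-\phi)\ge0$ by~\eqref{eq:graph}, we find
\[
\int_0^Ta(\bu_k,\bu_k-\bu)+M\iint_{Q_T}\theta_k(\theta_k-\theta)=\iint_{Q_T}\pi_k(\phi_k-\phi)+o(1)\le\iint_{Q_T}P_k(\phi_k-\phi)+o(1).
\]
The right-hand side tends to zero, by~\eqref{eq:product} with $\zeta_k=P_k$. By weak convergence, the left-hand side equals
\[
\int_0^Ta(\bu_k-\bu,\bu_k-\bu)+M\iint_{Q_T}(\theta_k-\theta)^2+o(1).
\]
Hence $\div\bu_k$ and $\theta_k$ converge strongly in $L^2(Q_T)$, and so does $\phi_k=\phi_r+b\,\div\bu_k+\theta_k$.

For the saturations, multiply the identity $\phi_k(s_{n,k}-s_n)=(\phi_{n,k}-\phi_n)-s_n(\phi_k-\phi)$ by the uniformly bounded function $\xi(s_{n,k})-\xi(s_n)$. As $\xi$ is increasing and $\phi_k\ge\phi_\flat$,
\begin{multline*}
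0\le\phi_\flat\iint_{Q_T}(s_{n,k}-s_n)\big(\xi(s_{n,k})-\xi(s_n)\big)\\
\le\iint_{Q_T}(\phi_{n,k}-\phi_n)\,\xi(s_{n,k})-\iint_{Q_T}(\phi_{n,k}-\phi_n)\,\xi(s_n)+C\iint_{Q_T}|\phi_k-\phi|.
\end{multline*}
The first term on the right tends to zero by~\eqref{eq:product}, the second by weak convergence, and the third by the first part of the proof. Along a subsequence, both $\phi_k-\phi$ and $(s_{n,k}-s_n)(\xi(s_{n,k})-\xi(s_n))$ therefore tend to zero almost everywhere. Since $\xi$ is strictly increasing, this forces $s_{n,k}\to s_n$ almost everywhere.
\end{proof}

\subsection{The nonlinear relations}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For $y\in\{\phi_\flat,\phi^\sharp\}$, the nonnegative functions $\chi_k(\phi_k-y)$ converge weakly in $L^1(Q_T)$ to $\chi(\phi-y)$. Hence, almost everywhere, $\chi(\phi-y)\ge0$ for both endpoints $y$ of $I$, and so for all $y\in I$. Thus~\eqref{eq:alg} holds.

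By Lemma~\ref{lem:strong} and Corollary~\ref{coro:bounds}, $\xi(s_{n,k})\rightharpoonup\xi(s_n)$ and $\psi(s_{n,k})\rightharpoonup\psi(s_n)$ in $L^2(0,T;H^1(\O))$. In particular $\xi(s_n)-\xi(s_n^D)\in L^2(0,T;V)$. By~\eqref{eq:J},
\[
\bJ_{\a,k}=-\frac1{\mu_\a}\bbK(\phi_k)\Big(\grad\psi_\a(s_{n,k})+s_{\a,k}\grad\big(P_k-\rho_\a\g\cdot(\bx+\bu_k)\big)\Big)-h\grad q_{\a,k}.
\]
The last term is $O(\sqrt h)$ in $L^2(Q_T)^d$. In the other terms, the gradients converge weakly in $L^2(Q_T)^d$, while their coefficients are bounded and converge almost everywhere. So $\bJ_\a$ is the flux $\bF_\a$ of~\eqref{eq:flux}.

Finally, let $v\in C^1(\R_+;V)$ vanish for $t\ge T$. Test~\eqref{eq:integrated} with $\p_tv(t)$ and integrate over $t\in(0,T)$. Fubini's theorem gives~\eqref{eq:weak.phi}. Together with~\eqref{eq:weak.u} and~\eqref{eq:weaklim}, this shows that $(\bphi,\bu,\theta,\chi,\pi)$ is a finite energy solution.
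\end{proof}

\section{Regularity and end of the proof of Theorem~\ref{thm:main}}\label{sec:reg}

Assume~(H\ref{H.reg}) and consider any finite energy solution. We have to prove~\eqref{eq:reg}. Set
\[
\kappa=\frac{Mb^2}{\lambda+Mb^2}.
\]
Then $\kappa<1$, and~\eqref{eq:coupling} says exactly that $C_1\kappa<1$.

For almost every $t$, we have $P(t)\in H^1(\O)$ and~\eqref{eq:alg} holds at time $t$. Since $V^d$ is separable, \eqref{eq:weak.u} also holds at almost every time, for all $\bv\in V^d$. Fix such a time and drop it from the notation. The force $\bff=\bff(\bphi)$ is now a fixed function with $\|\bff\|\le C$. No constant below depends on $t$.

For $\varphi\in L^2(\O)$, let $\bu_\varphi\in V^d$ be the solution, given by the Lax--Milgram theorem, of
\begin{equation}\label{eq:undrained}
a(\bu_\varphi,\bv)+Mb^2\int_\O(\div\bu_\varphi)(\div\bv)=\int_\O\big\{Mb\,(\varphi-\phi_r)\,\div\bv+\bff\cdot\bv\big\},\qquad\forall\bv\in V^d,
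\end{equation}
and define
\[
\Lambda(\varphi)=\Tt\Big(\phi_r+b\,\div\bu_\varphi+\frac PM\Big).
\]
Inserting $\pi=M(\phi-\phi_r-b\,\div\bu)$ into the momentum balance shows that $\bu=\bu_\phi$. By~\eqref{eq:proj}, the porosity $\phi$ is then a fixed point of $\Lambda$.

The map $\Lambda$ is a contraction of $L^2(\O)$. Indeed, subtracting~\eqref{eq:undrained} for $\varphi$ and $\varphi'$ and testing with $\bu_\varphi-\bu_{\varphi'}$ gives $(\lambda+Mb^2)\|\div(\bu_\varphi-\bu_{\varphi'})\|\le Mb\|\varphi-\varphi'\|$. As $\Tt$ is $1$-Lipschitz,
\[
\|\Lambda(\varphi)-\Lambda(\varphi')\|\le\kappa\|\varphi-\varphi'\|.
\]
The iterates $\varphi_0\equiv\phi_\flat$, $\varphi_{m+1}=\Lambda(\varphi_m)$ therefore converge to $\phi$ in $L^2(\O)$.

We next bound them in $H^1(\O)$. Let $\varphi\in H^1(\O)$ take its values in $I$, so that $\|\varphi-\phi_r\|_{H^1(\O)}\le\|\grad\varphi\|+C$. After division by $2\mu$, equation~\eqref{eq:undrained} is the problem in~(H\ref{H.reg}) with
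\[
\tilde\lambda=\frac{\lambda+Mb^2}{2\mu},\qquad\bw_1=\frac{\bff}{2\mu},\qquad w_2=\frac{Mb}{2\mu}(\varphi-\phi_r).
\]
Hence $\div\bu_\varphi\in H^1(\O)$, and~\eqref{eq:elliptic} gives
\begin{equation}\label{eq:divu}
b\,\|\grad(\div\bu_\varphi)\|\le C_1\kappa\|\grad\varphi\|+C.
\end{equation}
Truncation preserves $H^1(\O)$ and does not increase the norm of the gradient. So $\Lambda(\varphi)$ belongs to $H^1(\O)$, takes its values in $I$, and satisfies
\[
\|\grad\Lambda(\varphi)\|\le C_1\kappa\|\grad\varphi\|+C\big(1+\|\grad P\|\big).
\]
By induction, $\|\grad\varphi_m\|\le C(1+\|\grad P\|)/(1-C_1\kappa)$ for all $m$. The limit $\phi$ thus belongs to $H^1(\O)$ and obeys the same bound. Applying~\eqref{eq:divu} to $\varphi=\phi$, we conclude that
\[
\|\grad\phi(t)\|+\|\grad(\div\bu(t))\|\le C\big(1+\|\grad P(t)\|\big)\qquad\text{for almost every }t>0.
\]
The right-hand side is in $L^2(0,T)$, so $\phi$ and $\div\bu$ belong to $L^2(0,T;H^1(\O))$. The same then holds for $\theta=\phi-\phi_r-b\,\div\bu$, for $\pi=M\theta$ and for $\chi=P-\pi$. This is~\eqref{eq:reg}, and Theorem~\ref{thm:main} is proved.\qed

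\section{Conclusion and open questions}

The theorem of Both and Canc\`es splits into two independent statements. Existence follows from the energy inequality and monotonicity, whatever the strength of the coupling. Elliptic regularity and weak coupling serve only to pass from the $H^1$ regularity of $\pi+\chi$ to that of $\pi$ and $\chi$ separately.

Sections~\ref{sec:scheme} and~\ref{sec:limit} never differentiate $\lambda$, $\mu$, $M$, $b$, $\phi_r$ or $\bbK$ in space. The proof of Theorem~\ref{thm:main}(a) therefore also applies when $\lambda$, $\mu$, $M$ and $b$ are measurable functions of $\bx$ lying between positive constants, and when $\bbK(\bx,\phi)$ is a Carath\'eodory function with the bounds of~(H\ref{H.K}).

We do not know whether~\eqref{eq:reg} persists without~\eqref{eq:coupling}. Lemma~\ref{lem:chain} uses that the relative permeabilities are linear and that $\gamma$ does not depend on $\bx$, and we have not tried to remove these restrictions. Uniqueness is not addressed here.

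\end{document}
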